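\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\CI}{C^\infty}
\newcommand{\CdotI}{\dot C^\infty}
\newcommand{\Lphi}{{}^\phi L}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Schr\"odinger propagator via the wave equation]{The Schr\"odinger propagator on a scattering manifold via the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H=\frac12\Delta+V$, where $\Delta$ is the Laplacian of a nontrapping scattering metric and $V$ vanishes to second order at infinity. Hassell and Wunsch proved that the kernel of $e^{-ir^2/2t}e^{-itH}$, with its right variable in a compact set, is a fibred-scattering Legendrian distribution of order $(\frac34,\frac14)$. We give a short proof. Up to an explicit factor and a negligible error, this kernel is a Fourier transform in one variable, at frequency $r/t$, of a truncated wave kernel on a \emph{closed} manifold. Small time, spatial infinity and the corner between them are then all described by a single change of variables in one oscillatory integral.
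\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact $n$-manifold with boundary, let $x$ be a boundary defining function, and put $r=1/x$. We give the interior $X^\circ$ a scattering metric $g$. As in \cite{HW1}, we take it in the normal form of \cite{JS}, so that in a collar neighbourhood of $\pa X$
\begin{equation}\label{metric}
g=dr^2+r^2h(x,y,dy),
\end{equation}
where $h$ is a family of metrics on $\pa X$, smooth down to $x=0$. The metric is \emph{nontrapping} if $r\to\infty$ along every geodesic ray. Let $H=\frac12\Delta+V$, with $\Delta\geq0$ the Laplacian and $V\in x^2\CI(X;\RR)$. We write $U(z,w,t)$ for the kernel of $U(t)=e^{-itH}$, $t>0$, and set
$$
W(z,w,t)=e^{-ir^2/2t}\,U(z,w,t),\qquad \rho=xt .
$$
Here and below $x$ and $r$ are evaluated at $z$. Kernels are taken with respect to Riemannian measure, and become half-densities on multiplication by $|dg_z\,dg_w\,dt|^{1/2}$.

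Our purpose is to give a simpler proof of the main theorem of Hassell and Wunsch \cite[Theorem 1.1]{HW1}. The set $\Lphi$, which is built from the geodesic flow, and the other terms in the statement are defined in Section~\ref{sec:def}.

\begin{theorem}\label{main}
Let $g$ be nontrapping and let $\phi\in\CI_c(X^\circ)$. Then $\Lphi$ is a fibred-scattering Legendre submanifold, and $\phi(w)W$ is a Legendrian distribution of order $(\frac34,\frac14)$ on $X\times X^\circ\times[0,\infty)$ associated to it.
\end{theorem}

Concretely, we show that $\phi(w)W$ is the sum of a smooth function vanishing to infinite order at $x=0$ and at $t=0$, and of finitely many terms
\begin{equation}\label{form}
t^{-n/2}\rho^{-k/2}\int_{\RR^k}e^{i\psi(z,w,v)/\rho}\,a(z,w,v,\rho)\,dv .
\end{equation}
In each term $\psi$ is a nondegenerate local parametrization of $\Lphi$, and $a$ is smooth up to $x=0$ and $\rho=0$, with compact support in $(z,w,v)$.

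The idea is as follows. The Schr\"odinger kernel is obtained from the wave kernel by integrating against $e^{is^2/2t}$, where $s$ is the time variable of the wave equation. In terms of the retarded time $u=s-r$,
\begin{equation}\label{key}
\frac{s^2}{2t}-\frac{r^2}{2t}=\frac{\sigma}{\rho},\qquad \sigma=u+\frac{xu^2}{2}.
\end{equation}
Now $u$ is precisely the variable in which the rescaled wave operator extends smoothly across $x=0$, and $\sigma$ serves as well as $u$. So $W$ is essentially the Fourier transform in $\sigma$, at frequency $1/\rho$, of an ordinary Lagrangian distribution for which $\pa X$ is an interior hypersurface. Such a transform has the form \eqref{form}.

\medskip
\noindent\emph{Example.} On $\RR^3$ with $V=0$, take $r=|z|$ for large $|z|$. For $s>0$ the wave kernel is
$$
\frac{\delta(s-|z-w|)}{4\pi|z-w|}=\frac{x}{4\pi}\,\delta(\sigma-\psi),\qquad \psi=-\frac{z}{|z|}\cdot w+\frac{x|w|^2}{2}.
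$$
The function $\psi$ is smooth across $x=0$, and $W=(2\pi it)^{-3/2}e^{i\psi/\rho}$ is $(2\pi it)^{-3/2}$ times the Fourier transform of $\delta(\sigma-\psi)$.
\medskip

In \cite{HW1}, the smoothness of $\Lphi$ is proved by blowing up a submanifold of the quadratic scattering cotangent bundle. A parametrix is then built in four stages, using the symbol calculus of Hassell-Vasy \cite{HV1,HV2}, with separate systems of singular transport equations at the corner and at spatial infinity. A description of $U$ in which both variables may tend to infinity was later derived in \cite{HW2}, from a much longer construction of the semiclassical resolvent. Ito-Nakamura found a simpler route to the resulting wavefront set theorem \cite{IN1}, and to a Fourier integral operator representation on $\RR^n$ \cite{IN2}, both under weaker hypotheses. Those results concern a fixed $t\neq0$, and do not give the joint expansion in $x$ and $t$ asserted by Theorem~\ref{main}.

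The proof below needs no blowup, no Legendrian symbol calculus and no singular transport equation. It relies on two textbook results about hyperbolic equations, Hadamard's expansion and the Lax-H\"ormander parametrix, both stated in Section~\ref{sec:wave}. Each concerns a compact region and involves neither scattering geometry nor the Schr\"odinger equation. No result of \cite{HW1} is used.

Several of the ideas are borrowed. The rescaling of the wave operator is due to Friedlander \cite{F1,F2}. The closest earlier work is that of S\'a Barreto-Wunsch \cite{SW}. They continued this operator across the boundary to show that the radiation field is a Fourier integral operator, and took a Fourier transform to study the Poisson operator at high frequency. Sections~\ref{sec:ext} and~\ref{sec:rays} are a self-contained version of their argument, with a potential. Slicing a conic Lagrangian to obtain a semiclassical one, as in Section~\ref{sec:leg}, is also familiar; compare \cite{SWa}. The passage from the wave kernel to other functions of $H$ goes back to Kannai \cite{K} and Cheeger-Gromov-Taylor \cite{CGT}; for the Schr\"odinger kernel, without control at infinity, see Kapitanski-Safarov \cite{KS1,KS2}. Truncating a wave after its singularities have escaped is a device of Vainberg \cite{V}. What we add is the observation that \eqref{key} turns these ingredients into the whole of Theorem~\ref{main}.

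\section{Legendrian distributions and wave kernels}\label{sec:def}

\subsection{The fibred-scattering structure}
We recall the definitions of \cite{MZ,HV1}, as specialized in \cite[Section 2]{HW1}, using a convenient frame. Let $M=X\times X^\circ$. Near $x=0$, the fibred-scattering cotangent bundle of $M\times[0,\infty)_t$ is spanned by $d(1/\rho)$, $d(1/t)$, $dy_j/\rho$ and $dw_j/\rho$. Elsewhere it is spanned by $d(1/t)$, $dz_j/t$ and $dw_j/t$. Since $d(1/t)=x\,d(1/\rho)+dx/\rho$, each of its points can be written uniquely as
\begin{equation}\label{frame}
\sigma\,d\Big(\frac1\rho\Big)+\frac{\alpha}{\rho},\qquad \sigma\in\RR,\quad\alpha\in T^*M .
\end{equation}
Its restriction to $t=0$ is thereby identified with the one-jet bundle $J^1M=\RR\times T^*M$. The contact form is $d\sigma-\alpha$, where $\alpha$ is read as the tautological one-form, and $d(\psi/\rho)$ corresponds to $(\psi,d\psi)$. Over $x=0$, deleting the $dx$ component of $\alpha$ defines a fibration $\beta$ onto $J^1(\pa M)$.

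A \emph{fibred-scattering Legendre submanifold} is a $2n$-dimensional submanifold $J\subset J^1M$ on which $d\sigma-\alpha$ vanishes, which is transversal to $\{x=0\}$, and whose boundary is mapped by $\beta$ diffeomorphically onto a Legendre submanifold of $J^1(\pa M)$. A smooth function $\psi(z,w,v)$, $v\in\RR^k$, is a \emph{nondegenerate local parametrization} of $J$ if two conditions hold on the set $\{d_v\psi=0\}$. The differentials $d(\pa\psi/\pa v_j)$, together with $dx$ where $x=0$, must be independent there, and $(\psi,d_{z,w}\psi)$ must map this set onto an open subset of $J$.

Call a smooth function on $M\times[0,\infty)$ \emph{residual} if it vanishes to infinite order at $x=0$ and at $t=0$. Multiplication by $e^{\pm ir^2/2t}$, or by any powers of $x$ and $t$, preserves this property. The space of \emph{Legendrian distributions of order $(m,m')$} associated to $J$ contains the residual functions and all finite sums of terms
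$$
t^{m-\frac k2+\frac{2n+1}4}\,x^{m'-\frac k2+\frac{2n-1}4}\int e^{i\psi/\rho}a(z,w,v,t)\,dv\ \Big|\frac{dz\,dw\,dt}{t^{2n+2}x^{2n+1}}\Big|^{1/2},
$$
where $\psi$ is such a parametrization, $a$ is smooth with compact support in $(z,w,v)$, and $z=(x,y)$ near $\pa X$. The density $dg_z$ is a smooth positive multiple of $x^{-n-1}|dz|$. Hence for $(m,m')=(\frac34,\frac14)$ the prefactor relative to $|dg_z\,dg_w\,dt|^{1/2}$ is $t^{-n/2}\rho^{-k/2}$, and \eqref{form} is a term of this order.

\subsection{The geodesic Legendrian}\label{sec:L}
Let $\ell=\ell(z,w)$ denote Riemannian distance. For a unit speed geodesic $\gamma$ and $s\geq0$, use $g$ to regard
$$
\nu_{\gamma,s}=(\dot\gamma(s),-\dot\gamma(0))
$$
as a covector on $M$ at $(z,w)=(\gamma(s),\gamma(0))$. As in \cite{HW1}, set
\begin{equation}\label{L}
L=\Big\{\frac{s^2}2\,d\Big(\frac1t\Big)+\frac{s\,\nu_{\gamma,s}}t\Big\},\qquad
\Lphi=\text{ the closure in $J^1M$ of }\ L-d\Big(\frac{r^2}{2t}\Big).
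\end{equation}
By the smoothness of the time-one geodesic flow, $L$ is a smooth graph over the variables $(w,-s\dot\gamma(0))\in T^*X^\circ$. It is therefore a closed submanifold of $J^1(X^\circ\times X^\circ)$. By Gauss's lemma, the part of $L$ where $s$ is less than the injectivity radius at $w$ is the graph of $d(\ell^2/2t)$. The corresponding part of $\Lphi$ is thus Legendrian, and is parametrized, with $k=0$, by
\begin{equation}\label{psi0}
\psi_0=x(\ell^2-r^2)/2 .
\end{equation}

\subsection{Two classical results}\label{sec:wave}
From now on $w$ ranges over an arbitrary open set $\Omega$ with $\supp\phi\subset\Omega\Subset X^\circ$. Let $\Box=\pa_s^2+2H$, and let $E(s,z,w)$ solve
$$
\Box E=0,\qquad E|_{s=0}=0,\qquad \pa_sE|_{s=0}=\delta_w .
$$
Then $E$ is odd in $s$, and is supported in $\{\ell\leq|s|\}$ by finite propagation speed. Put $Y_\lambda(q)=q_+^\lambda/\Gamma(\lambda+1)$. The distributions $Y_\lambda(q)$ and $\sgn(s)Y_\lambda(s^2-\ell^2)$, the latter for small $s$, are defined for $\operatorname{Re}\lambda>-(n+1)/2$ by analytic continuation from $\operatorname{Re}\lambda>0$.

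\begin{proposition}[Hadamard's expansion; {\cite[\S17.4]{Ho}, \cite[Chapter 2]{BGP}}]\label{hadamard}
There are $\epsilon\in(0,1)$, less than the injectivity radius on $\overline\Omega$, and smooth functions $a_j(z,w)$ on $\{\ell<\epsilon\}$, such that on $\{|s|<\epsilon\}$
$$
E=\sum_{j=0}^{N}a_j(z,w)\sgn(s)\,Y_{j-(n-1)/2}(s^2-\ell^2)+E_N ,
$$
where $E_N$ has any prescribed number of continuous derivatives if $N$ is large enough.
\end{proposition}

\begin{proposition}[The Lax-H\"ormander parametrix; {\cite{Lax}, \cite[\S5.1]{D}}]\label{fio}
Let $Z$ be a closed $n$-manifold. Let $P$ be a second order differential operator on $\RR_T\times Z$, with smooth coefficients independent of $T$, which is strictly hyperbolic with respect to $T$. Then the Cauchy problem for $P$ is well posed in $\CI$. The kernel $F(T,z,w)$ of the operator taking $f$ to the solution with data $(0,f)$ at $T=0$ is a classical Lagrangian distribution of order $-5/4$, associated to the closed conic Lagrangian submanifold
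\begin{multline*}
\Lambda=\{(T,\tau,z,\zeta,w,-\eta):\ (T,\tau,z,\zeta)\text{ and }(0,\tau,w,\eta)\\
\text{ lie on the same null bicharacteristic of }P\}.
\end{multline*}
That is, over a compact set $F$ is a smooth function plus finitely many integrals
\begin{equation}\label{lag}
\int_{\RR^N}e^{i\Phi(T,z,w,\theta)}\,b(T,z,w,\theta)\,d\theta .
\end{equation}
Here $\Phi$ is a nondegenerate phase function, homogeneous of degree one in $\theta$, which parametrizes an open subset of $\Lambda$, and $b$ is a classical (one-step polyhomogeneous) symbol of order $(n-N)/2-1$ which vanishes for $|\theta|\leq1$.
\end{proposition}

\section{Geometry of the rescaled wave operator}\label{sec:geom}

\subsection{Extension across the boundary}\label{sec:ext}
Choose $R$ so large that $\{r\geq R\}$ lies in the collar and has distance at least $1$ from $\Omega$. Choose a smooth function $Q(r)$ with $Q=0$ for $r\leq R$, with $0\leq Q'<1$, and with $Q'=1-r^{-2}$ for large $r$. We use the `hyperboloidal' time
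$$
T=s-Q(r).
$$
Near $\pa X$, the difference $Q-r$ is $x$ plus a constant. Hence $u=s-r=T+Q-r$ is smooth on $\RR_T\times X$. Since $|dQ|_g<1$, we have $Q\leq(\ell-1)_+$, and so
\begin{equation}\label{Ts}
T=s\ \text{ where }\ell<1,\qquad T\geq\min(s,1)\ \text{ where }\ell\leq s .
\end{equation}
Let $Z$ be the double of $X$, and extend $x$ smoothly to $Z$ so that $X=\{x\geq0\}$.

\begin{lemma}\label{extend}
The operator $P=x^{-(n+3)/2}\,\Box\,x^{(n-1)/2}$ extends to an operator on $\RR_T\times Z$ which satisfies the hypotheses of Proposition~\ref{fio}. Let $F$ solve $PF=0$ with data $(0,x^{-(n-1)/2}\delta_w)$ at $T=0$. Then
\begin{equation}\label{EF}
E=x^{(n-1)/2}F\qquad\text{for }T>0,\ z\in X^\circ,\ w\in\Omega .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{metric}, in the collar
$$
x^{-(n-1)/2}\,2H\,x^{(n-1)/2}=-\pa_r^2+x^2(\Delta_h+A\pa_r+B),
$$
where $A=\pa_x\log\sqrt{\det h}$ and $B=\frac14(n-1)(n-3)-\frac12(n-1)xA+2x^{-2}V$ are smooth up to $x=0$. In the coordinates $(u,x,y)$, the vector fields $\pa_s$ and $\pa_r$ become $\pa_u$ and $-\pa_u-x^2\pa_x$. The $\pa_u^2$ terms cancel, leaving
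$$
P=-2\pa_u\pa_x-\pa_xx^2\pa_x+\Delta_h-A(\pa_u+x^2\pa_x)+B .
$$
So $P$ is smooth up to $x=0$. Its principal symbol at $\tau\,du+\xi\,dx+\mu\cdot dy$ is
\begin{equation}\label{p}
p=2\tau\xi+x^2\xi^2+|\mu|_h^2 ,
\end{equation}
which has signature $(n,1)$ even at $x=0$. Moreover $p(dT)=x^{-2}(Q'^2-1)$ is negative in the interior and equals $x^2-2$ near $\pa X$. Completing the square, we find that on all of $X$
$$
p(\tau\,dT+\zeta)=|\zeta|_*^2-c_0\,(\tau+\zeta(S))^2,\qquad\zeta\in T^*X,
$$
with a function $c_0>0$, a vector field $S$ and a positive definite form $|\cdot|_*^2$, all smooth up to $\pa X$. Extend these three objects to $Z$, keeping positivity, and extend the lower order coefficients arbitrarily, all independently of $T$. The resulting operator is strictly hyperbolic.

Now let $f\in\CI_c(\Omega)$. Both $Ef$ and $x^{(n-1)/2}Ff$ are smooth and are annihilated by $\Box$ on $\RR\times X^\circ$. They have the same Cauchy data on the spacelike hypersurface $\{T=0\}$. Indeed, $T=s$ over $\Omega$, while at $z\notin\supp f$ both sets of data vanish, because $0\leq Q<\dist(z,\supp f)$. Each solid backward light cone meets $\{T\geq0\}\subset\{s\geq0\}$ in a compact set, so the energy inequality gives \eqref{EF}.
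\end{proof}

\subsection{Behaviour of rays at the boundary}\label{sec:rays}
Let $\Lambda$ be the Lagrangian of $F$, and let $\Lambda_+$ be the part of it lying over $T>0$, $z\in X$, $w\in\Omega$. The nontrapping hypothesis enters only through the next lemma.

\begin{lemma}\label{rays}
There is a constant $T_0$ such that $T\leq T_0$ on $\Lambda_+$. Moreover $\tau\neq0$ on $\Lambda_+$, and $\Lambda_+$ is transversal to $\{x=0\}$. Over $x>0$ it consists of the covectors
\begin{equation}\label{interior}
\lambda\,(-ds+\nu_{\gamma,s}),\qquad\lambda\in\RR\setminus0,\quad s>0,\quad\gamma(0)\in\Omega .
\end{equation}
\end{lemma}

\begin{proof}
Consider a null bicharacteristic of $P$ which starts at $T=0$ over $\overline\Omega$, and let $\mathsf H_p$ be the Hamilton vector field. Along this curve $\tau=\pm|\eta|_g\neq0$ is constant. By strict hyperbolicity $\mathsf H_pT$ never vanishes, so it keeps the sign of its initial value $-2\tau/x^2$. At $x=0$ we have $\mathsf H_px=2\tau$ by \eqref{p}. Hence
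$$
dx/dT<0\quad\text{whenever }x=0 .
$$
The curve can therefore leave $X$ only transversally, and can never return. Until it leaves, it is a reparametrized null bicharacteristic of $\Box$, lying over $(s,\gamma(s))$ for some unit speed geodesic $\gamma$, and $dT/ds>0$. This proves everything except the bound on $T$.

Write $r=r(\gamma(s))$. For $r$ large, the geodesic equation for \eqref{metric} gives
$$
\ddot r=\tfrac12\,\pa_r(r^2h)(\dot y,\dot y)=(1+O(x))\,\frac{1-\dot r^2}{r}\geq\frac34\,\frac{1-\dot r^2}{r}.
$$
Since $\gamma$ is not trapped, at some time $r$ is large and $\dot r>0$. From then on $\dot r$ is nondecreasing, so $r$ grows linearly, and the inequality shows that $r^{3/2}(1-\dot r^2)$ is nonincreasing. Thus $0\leq\dot u=1-\dot r\leq1-\dot r^2=O(s^{-3/2})$. It follows that $u$, and hence $T$, has a finite limit as $s\to\infty$, and the bicharacteristic reaches $x=0$ at that value of $T$. By transversality this exit time is a continuous function of the unit vector $\dot\gamma(0)$. It is therefore bounded over the compact set $\overline\Omega$.
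\end{proof}

\subsection{Smoothness of the Legendrian}\label{sec:leg}
The function $\sigma=u+xu^2/2$ of \eqref{key} is smooth on $\RR_T\times X$. Its derivative $\pa_T\sigma=1+xu$ equals $xs$ in the interior and $1$ at the boundary, so it is positive for $T>0$. We may therefore use $(\sigma,z)$ in place of $(T,z)$ on $(0,\infty)\times X$. By Lemma~\ref{rays}, the $d\sigma$ component of a covector in $\Lambda_+$ is never zero. We normalize it to be $-1$, and set
$$
J=\{(\sigma,\alpha)\in J^1M:\ -d\sigma+\alpha\in\Lambda_+\}.
$$

\begin{lemma}\label{legendrian}
Over $w\in\Omega$, the set $J$ is $\Lphi$ with the part $s=0$ removed. The set $\Lphi$ is a fibred-scattering Legendre submanifold.
\end{lemma}

\begin{proof}
Since $\Lambda_+$ is a conic Lagrangian transversal to $\{x=0\}$, its slice $J$ is a $2n$-dimensional submanifold transversal to $\{x=0\}$, on which the tautological form $-d\sigma+\alpha$ vanishes. Over $x>0$ the slice is given by $\lambda=xs$ in \eqref{interior}. There \eqref{key} gives
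\begin{align*}
\sigma\,d\Big(\frac1\rho\Big)+\frac\alpha\rho
&=d\Big(\frac\sigma\rho\Big)+\frac{-d\sigma+\alpha}{\rho}
=d\Big(\frac{s^2-r^2}{2t}\Big)+\frac st\,(-ds+\nu_{\gamma,s})\\
&=\frac{s^2}2\,d\Big(\frac1t\Big)+\frac{s\,\nu_{\gamma,s}}{t}-d\Big(\frac{r^2}{2t}\Big).
\end{align*}
So $J\cap\{x>0\}$ is the part $s>0$ of $L-d(r^2/2t)$. By transversality it is dense in $J$. Also $J$ is closed near $x=0$, because $\Lambda$ is closed and $1\leq T\leq T_0$ there, by \eqref{Ts} and Lemma~\ref{rays}. This proves the first statement.

A neighbourhood of the part $s=0$ was treated in Section~\ref{sec:L}, and $\Omega$ is arbitrary, so only the condition on $\beta$ remains. At $x=0$ we have $d\sigma=du+\frac12\sigma^2dx$. By \eqref{p}, the equation $p=0$ on $\pa J$ therefore reads
$$
\alpha_x=\tfrac12\big(\sigma^2+|\alpha_y|_h^2\big),
$$
where $\alpha_x$ and $\alpha_y$ are the $dx$ and $dy$ components of $\alpha$. Thus $\pa J$ lies in a smooth section of $\beta$, and $\beta$ embeds it in $J^1(\pa M)$. The image has dimension $2n-1$ and the contact form vanishes on it, so it is Legendrian.
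\end{proof}

\section{Construction of the propagator}\label{sec:prop}

Let $e(s,z,w)$ be a distribution on whose support $s$ is bounded, locally uniformly for $(z,w)\in X^\circ\times\Omega$. For $t>0$ define
\begin{equation}\label{K}
\cK e=(2\pi it)^{-1/2}\int e^{is^2/2t}\,\pa_se\,ds=\frac c2\,t^{-3/2}\int e^{is^2/2t}\,e(s,z,w)\,s\,ds,
\end{equation}
where $c=-2i(2\pi i)^{-1/2}$. The first expression is the free one-dimensional Schr\"odinger evolution of $\pa_se$, evaluated at $s=0$. Hence, with $D_t=-i\pa_t$,
\begin{equation}\label{intertwine}
(D_t+H)\,\cK e=\tfrac12\,\cK(\Box e).
\end{equation}
Choose $\chi\in\CI(\RR)$ equal to $1$ on $(-\infty,T_0+1]$ and to $0$ on $[T_0+2,\infty)$. Our parametrix is
\begin{equation}\label{parametrix}
\cU=\cK\big(\chi(|s|-Q)\,E\big).
\end{equation}
The cutoff is smooth, since it equals $1$ near $s=0$.

We shall evaluate $\cK$ as follows. Let $G(T,z,w)$ be supported where $T$ lies in a compact subset of $(0,\infty)$, and let $G^{\rm odd}$ be the odd extension in $s$ of $x^{(n-1)/2}G$. For fixed $z$ we have $s\,ds=d\sigma/x$, so \eqref{key} and \eqref{K} give
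\begin{equation}\label{FT}
e^{-ir^2/2t}\,\cK G^{\rm odd}=c\,t^{-n/2}\,\rho^{(n-3)/2}\int e^{i\sigma/\rho}\,G\,d\sigma .
\end{equation}
If $G$ is smooth up to $x=0$, the last integral is a Schwartz function of $1/\rho$ depending smoothly on $(z,w)\in X\times\Omega$. Since $\rho=xt$, we conclude that
\begin{equation}\label{smooth}
G\text{ smooth up to }x=0\quad\Longrightarrow\quad\cK G^{\rm odd}\text{ is residual.}
\end{equation}

Take $\kappa\in\CI_c((-\epsilon^2,\epsilon^2))$ equal to $1$ near $0$, with $\epsilon$ as in Proposition~\ref{hadamard}. Define $\chi_1\in\CI_c((0,\infty))$ by $\chi_1(T)=\chi(T)-\kappa(T^2)$ for $T>0$. By \eqref{Ts}, near $\supp E\cap\{s>0\}$ we have $T>0$ and $\kappa(T^2)=\kappa(s^2)$. So by \eqref{EF},
$$
\cU=\cU_0+\cU_1,\qquad\cU_0=\cK\big(\kappa(s^2)E\big),\qquad\cU_1=\cK(\chi_1F)^{\rm odd}.
$$
We show first that each of these, multiplied by $\phi(w)e^{-ir^2/2t}$, has the required form, and then that $U-\cU$ is residual.

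\subsection{Step 1 --- the vertex of the light cone}
Insert Hadamard's expansion in \eqref{K}. The substitution $q=s^2-\ell^2$ gives
$$
\int e^{is^2/2t}\kappa(s^2)\sgn(s)Y_\lambda(s^2-\ell^2)\,s\,ds
=e^{i\ell^2/2t}\int e^{iq/2t}\kappa(q+\ell^2)Y_\lambda(q)\,dq
$$
for $\operatorname{Re}\lambda>0$, and hence for $\lambda=j-(n-1)/2$ by analytic continuation. The Fourier transform of a test function times the homogeneous distribution $Y_\lambda$ is a classical symbol of order $-\lambda-1$. So the last integral is $t^{\lambda+1}$ times a function of $(\ell^2,t)$ which is smooth up to $t=0$. The $j$th term therefore contributes $t^j$ times a smooth function to
$$
a=t^{n/2}e^{-i\ell^2/2t}\,\cU_0 .
$$

Given $l$, take $N$ so large that $E_N\in C^{2l}$. Since $E_N$ is supported in $\{\ell\leq|s|\}$, its derivatives of order at most $2l$ vanish at $s=0$. So $\kappa(q)E_N(\sqrt q,z,w)$, extended by zero to $q<0$, is of class $C^l$. As $E_N$ is odd, its contribution to $a$ is
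$$
\frac c2\,t^{(n-3)/2}e^{-i\ell^2/2t}\int e^{iq/2t}\kappa(q)E_N(\sqrt q,z,w)\,dq .
$$
Integration by parts shows that this has any prescribed number of continuous derivatives up to $t=0$, once $l$ is large. But $a$ does not depend on $N$, so it is smooth up to $t=0$. Finally, $\phi(w)a$ is supported over a compact subset of $\{\ell<\epsilon\}$, where $t=r\rho$ is a smooth function of $(z,\rho)$. Hence
$$
\phi(w)e^{-ir^2/2t}\,\cU_0=t^{-n/2}e^{i\psi_0/\rho}\,\phi(w)a
$$
has the form \eqref{form}, with $k=0$ and the phase \eqref{psi0}.

\subsection{Step 2 --- away from the vertex}
By Proposition~\ref{fio}, $\phi(w)\chi_1F$ is a smooth function plus finitely many integrals \eqref{lag}. We restrict these to $z\in X$ and use $\sigma$ in place of $T$. All of them may be taken to be supported over a compact subset of $(0,\infty)_T\times X\times\Omega$. The smooth part is covered by \eqref{smooth}. Where $d_\theta\Phi=0$ we have $\Phi_\sigma\neq0$, by Lemma~\ref{rays}. After changing \eqref{lag} by a smooth function, we may thus assume that
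$$
C^{-1}|\theta|\leq|\Phi_\sigma|\leq C|\theta|\quad\text{on }\supp b .
$$
By \eqref{FT}, we have to examine
$$
I=t^{-n/2}\rho^{(n-3)/2}\iint e^{i(\sigma/\rho+\Phi)}\,b\,d\theta\,d\sigma .
$$

Choose $\omega\in\CI_c(\RR^N\setminus0)$ equal to $1$ for $(2C)^{-1}\leq|\theta|\leq2C$. On the support of $(1-\omega(\rho\theta))b$, the $\sigma$-derivative $\rho^{-1}+\Phi_\sigma$ of the phase is comparable in size to $\rho^{-1}+|\theta|$. Each integration by parts in $\sigma$ therefore gains a factor $(\rho^{-1}+|\theta|)^{-1}$. So this part of the integral is $O(\rho^\infty)$ with all its derivatives in $(z,w,\rho)$, and its contribution to $I$ is residual.

In the remaining part we replace $\theta$ by $\theta/\rho$. The result is
$$
t^{-n/2}\rho^{-(N+1)/2}\iint e^{i\psi/\rho}\,a\,d\theta\,d\sigma,
$$
where
$$
\psi=\sigma+\Phi(\sigma,z,w,\theta),\qquad a=\omega(\theta)\,\rho^{(n-N)/2-1}\,b(\sigma,z,w,\theta/\rho).
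$$
The amplitude $a$ has compact support in $(\sigma,z,w,\theta)$. It is smooth up to $\rho=0$ because $b$ is classical of order $(n-N)/2-1$. This is \eqref{form}, with $v=(\sigma,\theta)$ and $k=N+1$.

It remains to check that $\psi$ parametrizes $\Lphi$. The equation $d_v\psi=0$ says that $d_\theta\Phi=0$ and $\Phi_\sigma=-1$. Then $\Phi=0$ by Euler's identity, so
$$
(\psi,d_{z,w}\psi)=(\sigma,d_{z,w}\Phi),\qquad -d\sigma+d_{z,w}\Phi\in\Lambda_+ .
$$
These points fill an open subset of $J$, and hence of $\Lphi$ by Lemma~\ref{legendrian}. (If there are none, the term is residual.) The differentials $d\Phi_{\theta_j}$ are independent since $\Phi$ is nondegenerate. At $x=0$ they remain so when $dx$ is adjoined, by the transversality in Lemma~\ref{rays}. On the critical set all of these differentials annihilate $\theta\cdot\pa_\theta$, whereas $d\psi_\sigma(\theta\cdot\pa_\theta)=\Phi_\sigma=-1$. So $\psi$ is nondegenerate.

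\subsection{Step 3 --- the error term and the initial condition}
By \eqref{intertwine} and Lemma~\ref{extend},
$$
\cE:=(D_t+H)\,\cU=\tfrac12\,\cK\big(x^2[P,\chi(T)]F\big)^{\rm odd}.
$$
The commutator is supported in $T_0+1\leq T\leq T_0+2$. By Lemma~\ref{rays}, $F$ has no wavefront set there over $X\times\Omega$, including $x=0$. So $\cE$ is residual, by \eqref{smooth}.

Let $f\in\CI_c(\Omega)$. Then $Ff$ is smooth on $\RR\times Z$, so $\cU_1f$ is residual, again by \eqref{smooth}. Also $\kappa(s^2)Ef\in\CI_c(\RR\times X^\circ)$. By the first formula in \eqref{K}, $\cU_0f$ is smooth up to $t=0$, has compact support in $z$, and has initial value $\pa_sEf|_{s=0}=f$. Let $\CdotI(X)$ denote the space of smooth functions vanishing to infinite order at $\pa X$. We have shown that
\begin{equation}\label{initial}
\cU f\in\CI\big([0,\infty);\CdotI(X)\big),\qquad\cU f|_{t=0}=f .
\end{equation}

\subsection{Removing the error}
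We finish, as in \cite{HW1}, with Duhamel's formula and an estimate due to Craig \cite{C}. We include the short proof of the latter.

\begin{lemma}\label{schwartz}
For $t$ in a bounded interval, the operators $U(t)$ are equicontinuous on $\CdotI(X)$.
\end{lemma}

\begin{proof}
Since $g$ has bounded geometry, elliptic estimates and Sobolev embedding show that $\CdotI(X)$ and its topology are defined by the $L^2$ seminorms $\|r^jH^lf\|$. As $H$ commutes with $U(t)$, it suffices to bound $\|r^jf_t\|$, where $f_t=U(t)f$, by seminorms of $f$. We use induction on $j$; the case $j=0$ is unitarity. For $0<\delta\leq1$ let $r_\delta=r/(1+\delta r)$. This weight is bounded, and $|\nabla r_\delta|+r_\delta^{-1}\leq C$ uniformly in $\delta$. Integration by parts gives
$$
\Big|\frac d{dt}\|r_\delta^jf_t\|^2\Big|\leq C\|r_\delta^jf_t\|\,\|r_\delta^{j-1}\nabla f_t\|,\qquad
\|r_\delta^{j-1}\nabla f_t\|\leq C\big(\|r^{j-1}Hf_t\|+\|r^{j-1}f_t\|\big).
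$$
The last two norms are controlled by the inductive hypothesis, applied to $Hf$ and $f$. Now integrate in $t$ and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{initial} and Duhamel's formula, for $w\in\Omega$,
$$
(U-\cU)(\cdot,w,t)=-i\int_0^tU(t')\,\cE(\cdot,w,t-t')\,dt'.
$$
A residual function is the same thing as a smooth function of $(w,t)$ with values in $\CdotI(X)$ which vanishes to infinite order at $t=0$. Since $\cE$ is residual, derivatives of the integral in $w$ and $t$ fall on $\cE$ without producing boundary terms. By Lemma~\ref{schwartz}, each such derivative is $O(t^\infty)$ in $\CdotI(X)$. So $U-\cU$ is residual, and therefore so is $\phi(w)e^{-ir^2/2t}(U-\cU)$.

By Steps 1 and 2, $\phi(w)W$ is consequently a residual function plus finitely many terms \eqref{form} whose phases parametrize $\Lphi$. By Lemma~\ref{legendrian}, $\Lphi$ is a fibred-scattering Legendre submanifold. This proves the theorem.
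\end{proof}

\begin{remark}
The amplitudes in \eqref{form} are smooth in $(x,\rho)$, which is more than the required smoothness in $(x,t)$. Hassell and Wunsch noticed this property of their formal solution at the corner, and needed it to close an induction \cite[Section 4.3]{HW1}. Formula \eqref{FT} accounts for it: apart from the factor $t^{-n/2}$, time enters only through the frequency $1/\rho$.
\end{remark}

\end{document}
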